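\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman spaces induced by invariant weights]{Weighted Bergman spaces induced by arbitrary invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight $\om$ on the unit disc is called invariant if it is essentially constant on hyperbolic discs of a fixed radius. For every such weight, and all $0<p,q<\infty$, we describe the positive measures $\mu$ for which the Bergman space $A^p_\om$ embeds into $L^q(\mu)$. Neither radial symmetry nor a doubling or Bekoll\'e-Bonami condition is assumed. Let $v$ be the largest solution of
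$$
(1-|z|^2)\,\partial\overline\partial v=\om e^v,
$$
and let $h$ be its harmonic Bergman projection. When $q=p$, the embedding holds precisely when $\int_Se^h\,d\mu\lesssim\int_Se^h\om\,dA$ for all Carleson squares $S$. The Bergman kernel is comparable on the diagonal to $e^v/(1-|z|^2)$.

The same equation settles the problem of polynomial approximation for these weights: the polynomials are dense in $A^p_\om$ if and only if $v$ is an increasing limit of solutions that are bounded above. Moreover, for non-decreasing $\phi$, the integrability of $\om\exp\phi\big(\log\frac{e}{1-|z|^2}\big)$ forces density for all invariant weights exactly when $\int^\infty\phi(x)x^{-2}\,dx=\infty$. As applications we obtain Horowitz's factorization for every invariant weight, and bounded zero divisors and an inner-outer type factorization for every radial doubling weight.
\end{abstract}

\maketitle

\section*{Preface}

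The subject of this paper is the Bergman space $A^p_\om$ of the unit disc $\D$ induced by a positive integrable function $\om$ such that
\begin{equation}\label{inv}
\om(z)\asymp\om(w)\quad\text{whenever}\quad\left|\frac{z-w}{1-\overline wz}\right|<\frac12.\tag{\dag}
\end{equation}
Following Pel\'aez and R\"atty\"a \cite{PR}, we call such a weight \emph{invariant}. The space $A^p_\om$ may then resemble a Hardy space near one part of the boundary and a classical Bergman space near another, and it may pass from one behavior to the other on infinitely many scales.

It was shown in \cite{PR} that, for a rapidly increasing radial weight, the embedding $A^p_\om\subset L^q(\mu)$ is governed by Carleson squares and not by hyperbolic discs. Invariant weights entered that memoir as the natural setting for factorization. There the density of polynomials had to be assumed, and the description of the weights with this property was recorded as an unsolved problem. Our aim is to describe both the embeddings and the density of polynomials for all invariant weights.

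The first difficulty is that the masses $\om(S)$ of Carleson squares say little about $A^p_\om$. Multiplying $\om$ by the exponential of a harmonic function can change them drastically, yet it only replaces $A^p_\om$ by an isometric copy. We will see that this is the only obstruction, and we will find a harmonic function that removes it.

Section~\ref{S1} contains the construction. The equation
\begin{equation}\label{E}
\partial\overline\partial V=\frac{\om}{1-|z|^2}\,e^V\tag{\ddag}
\end{equation}
has a largest solution $v$. If $h$ is the harmonic Bergman projection of $v$, then
\begin{equation}\label{NF}
e^{h(z)}\om(z)\asymp\frac{b(z)}{1-|z|^2}\exp\left(-\int_\D\frac{b(w)}{|1-\overline wz|^2}\,dA(w)\right)\tag{\S}
\end{equation}
for a bounded function $b\ge0$. This is a non-radial counterpart of the formula in \cite[Section~1.4]{PR} that recovers a radial weight from its distortion function, whose role is taken by $(1-|z|^2)/b(z)$.

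In Section~\ref{S2} we prove that, for $p\le q$, the embedding $A^p_\om\subset L^q(\mu)$ is bounded if and only if
$$
\int_Se^{qh/p}\,d\mu\lesssim\left(\int_Se^h\om\,dA\right)^{q/p}
$$
for all Carleson squares $S$. We also treat the case $q<p$ and find the norms of the point evaluations. For a radial weight $h$ is constant, and the condition above becomes that of \cite[Theorem~2.1]{PR}. In general the factor $e^h$ can not be omitted.

Section~\ref{S3} concerns polynomial approximation. Let $v_{r,n}$ solve \eqref{E} in the disc $|z|<r$ with the constant boundary value $n$. We show that the polynomials are dense in $A^p_\om$ if and only if
$$
\lim_{r\to1^-}\lim_{n\to\infty}v_{r,n}(0)=\lim_{n\to\infty}\lim_{r\to1^-}v_{r,n}(0).
$$
We also determine exactly how much extra integrability of an invariant weight guarantees density.

In Section~\ref{S4} we remove the density hypothesis from the factorization theorem of \cite{PR}. We then return to radial doubling weights and construct bounded divisors. This covers the standard spaces $A^p_\alpha$ with large $\alpha$, where the theory of contractive divisors breaks down. Section~\ref{S5} discusses the limits of the method.

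Equation \eqref{E} is a Gauss curvature equation, and its link with Bergman spaces is known for the special weights $\om=(1-|z|^2)|f|^2$ with $f$ analytic. Kraus \cite{Kr} related its solvability to the zero sets of $A^2_1$. Ivrii \cite{Iv} related the limit of the solutions with boundary values $n\to\infty$ to the invariant subspace of $A^2_1$ generated by $f$. These works use Liouville's representation of solutions by analytic self-maps of $\D$, which is not available here. The idea of normalizing a weight by a harmonic factor appears, through a different extremal problem, in the work of Hedenmalm and Perdomo~\cite{HP}.

\section{Basic Notation and a Normal Form for Weights}\label{S1}

Here we fix the notation, solve \eqref{E}, and prove the lemmas on weights on which the remaining sections rest.

\subsection{Basic notation}

Let $dA=dx\,dy/\pi$, and let $A^p_\om$ be the space of analytic functions $f$ in $\D$ with $\|f\|^p_{A^p_\om}=\int_\D|f|^p\om\,dA<\infty$. The closure of the polynomials in $A^p_\om$ is denoted by $P^p_\om$. By dominated convergence, $P^p_\om$ contains $H^\infty$ and is invariant under multiplication by $H^\infty$. We identify a weight $\nu$ with the measure $\nu\,dA$. Write $D_r=\{|z|<r\}$, $\varphi_a(z)=(a-z)/(1-\overline az)$, and
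$$
\delta(z)=1-|z|^2,\qquad t(z,w)=1-|\varphi_w(z)|^2=\frac{\delta(z)\delta(w)}{|1-\overline wz|^2},\qquad d\tau=\frac{dA}{\delta^2}.
$$
The measure $\tau$ is M\"obius invariant, and
\begin{equation}\label{t}
t(z,w)=t(w,z)\le4\,\delta(w)/\delta(z).
\end{equation}
Let $\triangle=\partial\overline\partial$. If $g\ge0$ is locally bounded and $\delta g$ is integrable, then its Green potential
$$
\GG g(z)=\int_\D\log\frac1{|\varphi_w(z)|^2}\,g(w)\,dA(w)
$$
is continuous and satisfies $\triangle\GG g=-g$. For a real $V\in L^1(\D)$ put
\begin{equation}\label{H}
H_V(z)=\int_\D\left(\frac2{(1-\overline wz)^2}-1\right)V(w)\,dA(w),\qquad h_V=\operatorname{Re}H_V.
\end{equation}
Thus $h_V$ is the harmonic Bergman projection of $V$, and $h_V=V$ if $V$ is harmonic.

The normalized length of an arc $I\subset\T$ is $|I|$, and $cI$ is the concentric arc of length $\min\{c|I|,1\}$. The Carleson square over $I$ is $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. For $a\in\D$, let $I_a$ be the closed arc of length $1-|a|$ centered at $a/|a|$, with $I_0=\T$, and let $S(a)=S(I_a)$. The symbols $\lesssim$ and $\asymp$ have their usual meaning.

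\subsection{The class $\LL$}

It is useful to work with more than the invariant weights. We write $\om\in\LL$ if $\om$ is integrable and there are constants $A\ge1$, $\beta\ge2$ and a subharmonic function $u\not\equiv-\infty$ such that
\begin{equation}\label{L}
\delta^{\beta-1}e^u\le\om\le A\,\delta^{\beta-1}e^u.
\end{equation}
If $\om\in\LL$ and $f\in A^p_\om\setminus\{0\}$, then $|f|^p\om\in\LL$ with the same $A$ and $\beta$. From Section~\ref{S13} to the end of Section~\ref{S2}, all constants depend only on $A$, $\beta$, $p$ and $q$.

\begin{lemma}\label{le:inv}
Every invariant weight belongs to $\LL$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, radial and compactly supported in $D_{1/2}$, with $\int\chi\,d\tau=1$. Put $\ell(z)=\int_\D\chi(\varphi_w(z))\log\om(w)\,d\tau(w)$. Then $|\ell-\log\om|\le C$ by \eqref{inv}. Moreover,
$$
\delta(z)^2\triangle\ell(z)=\int_\D(\delta^2\triangle\chi)(\varphi_w(z))\,\log\frac{\om(w)}{\om(z)}\,d\tau(w)
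$$
is bounded. Since $\triangle\log(1/\delta)=\delta^{-2}$, the function $u=\ell-C-(\beta-1)\log\delta$ is subharmonic for large $\beta$, and \eqref{L} holds with $A=e^{2C}$.
\end{proof}

\subsection{Two solutions of the curvature equation}\label{S13}

Fix $\om\in\LL$ and put $W=\om/\delta$. This function is locally bounded. A \emph{subsolution} is a subharmonic function $s\not\equiv-\infty$ such that $\triangle s\ge We^s$ in the sense of distributions. It is a \emph{solution} if equality holds. A solution has a locally bounded Laplacian, so it is $C^1$ and its second derivatives belong to $L^m_{\rm loc}$ for all $m<\infty$.

Kato's inequality \cite[Lemma~A.1]{Br} says that $\triangle y\ge g$, with $y,g\in L^1_{\rm loc}$, implies $\triangle y^+\ge g\chi_{\{y>0\}}$. It yields the following \emph{comparison principle}. Let $c\ge0$ be locally bounded in $D_r$. Suppose that $s$ is subharmonic with $\triangle s\ge ce^s$, that $V$ is continuous with $\triangle V\le ce^V$, and that $\limsup_{|z|\to r}(s-V)\le0$. Then $\triangle(s-V)^+\ge0$, and so $s\le V$ in $D_r$.

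For $0<r<1$ and $n\in\mathbb N$ there is a unique solution $v_{r,n}$ in $D_r$ with the boundary value $n$. Indeed, if $\GG_r$ is the Green operator of $D_r$, then $V\mapsto n-\GG_r(We^V)$ maps $\{V\in C(\overline{D_r}):V\le n\}$ continuously into a compact subset of itself, and Schauder's theorem applies. By the comparison principle, $v_{r,n}$ increases with $n$ and decreases with $r$. Define
\begin{equation}\label{v}
v=\lim_{r\to1^-}\lim_{n\to\infty}v_{r,n},\qquad v_n=\lim_{r\to1^-}v_{r,n},\qquad v_*=\lim_{n\to\infty}v_n.
\end{equation}

\begin{lemma}\label{le:sol}
\begin{itemize}
\item[\rm(i)] Every subsolution $s$ in $\D$ is integrable and satisfies $\delta\om e^s\le A\beta$.
\item[\rm(ii)] The functions $v$, $v_n$ and $v_*$ are solutions in $\D$. Every subsolution in $\D$ is at most $v$, and every subsolution that is bounded above is at most $v_*$.
\end{itemize}
\end{lemma}

\begin{proof}
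(i) This is Ahlfors' argument. Let $s$ be a subsolution in $D_r$, $r\le1$. Then $\triangle(s+u)\ge\delta^{\beta-2}e^{s+u}$. For $\rho<r$, the function $\log\beta-\beta\log(\rho^2-|z|^2)$ satisfies the opposite inequality in $D_\rho$, because $\beta\ge2$, and it tends to $\infty$ on $\partial D_\rho$. By comparing the two and letting $\rho\to r$, we get
\begin{equation}\label{ahl}
s+u\le\log\beta-\beta\log(r^2-|z|^2),\quad z\in D_r.
\end{equation}
For $r=1$ this gives $\delta\om e^s\le A\beta$. A subharmonic function $\not\equiv-\infty$ is integrable over $\D$ if its positive part is. This applies to $u$ by \eqref{L}, and then to $s$ by \eqref{ahl}.

(ii) The function $-\GG W\le0$ is a subsolution, so $v_{r,n}\ge-\GG W$. This and \eqref{ahl} show that the monotone families in \eqref{v} are bounded in $L^1_{\rm loc}$ and have locally uniformly bounded Laplacians. Hence they converge locally uniformly, and the limits are solutions. Finally, a subsolution $s$ in $\D$ satisfies $s\le v_{r,n}$ in $D_r$ as soon as $s\le n$ on $\overline{D_r}$. Both remaining assertions follow.
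\end{proof}

\subsection{Lemmas on weights}

The first lemma shows that $v$ controls the growth of functions in $A^p_\om$. In particular, norm convergence in $A^p_\om$ implies locally uniform convergence.

\begin{lemma}\label{le:point}
Let $U\ge0$, with $\log U$ subharmonic in $\D$. Then
$$
U(a)\lesssim\frac{e^{v(a)}}{\delta(a)}\int_\D U\om\,dA,\quad a\in\D.
$$
If $U$ is bounded, then $v$ may be replaced by $v_*$.
\end{lemma}

\begin{proof}
We may assume that $U(a)>0$ and $\int U\om\,dA=\delta(a)$. The function $s=\log U-\GG(UW)$ is a subsolution, since $\triangle s\ge UW\ge We^s$. It is bounded above if $U$ is. By Lemma~\ref{le:sol}(ii), it suffices to show that $\GG(UW)(a)\lesssim1$.

If $|\varphi_a(w)|\ge\frac12$, then $\log|\varphi_a(w)|^{-2}\le4t(a,w)\le16\,\delta(w)/\delta(a)$, so these points contribute at most $16$. Since $Ue^u$ is subharmonic, \eqref{L} gives $U\om\lesssim\delta(a)/\delta^2$ in $\D$. Hence $UW\lesssim\delta^{-2}$ where $|\varphi_a|<\frac12$, and these points contribute at most a constant times $\int_{D_{1/2}}\log|w|^{-2}\,d\tau(w)$.
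\end{proof}

With any solution $V$ in $\D$ we associate the functions
\begin{equation}\label{data}
\begin{gathered}
b=\delta^2\triangle V=\delta\om e^V,\qquad k(z)=\int_\D\frac{b(w)}{|1-\overline wz|^2}\,dA(w),\\
\nu=e^{h_V}\om,\qquad\nu^\star=\delta e^{-k}.
\end{gathered}
\end{equation}
By Lemma~\ref{le:sol}(i), $h_V$ is well defined and $0\le b\le A\beta$. The next lemma gives \eqref{NF}. The kernel in its proof is the one used by Luecking \cite{Lu96} for zero sets.

\begin{lemma}\label{le:normal}
If $V$ is a solution in $\D$, then $|V-h_V-k|\le2A\beta$. Consequently,
$$
\nu\asymp\frac b\delta\,e^{-k},\qquad\nu^\star\asymp\delta\,e^{h_V-V}.
$$
\end{lemma}

\begin{proof}
Consider
$$
K(z,w)=\log|\varphi_w(z)|^2+\delta(w)\frac{1-|wz|^2}{|1-\overline wz|^2}
=\frac{|z|^2\delta(w)^2}{|1-\overline wz|^2}-R(t(z,w)),
$$
where $R(t)=-\log(1-t)-t\ge0$, and put $\Pi(z)=\int_\D K(z,w)b(w)\,d\tau(w)$. We have
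$$
\int_\D R(t(z,w))\,d\tau(w)=\int_0^1\frac{R(t)}{t^2}\,dt=1,\qquad
\delta(z)\int_\D\frac{dA(w)}{|1-\overline wz|^2}\le1.
$$
Therefore $|\Pi-k|\le2A\beta$. Also $\int|K(z,w)|\,d\tau(w)\lesssim\log(e/\delta(z))$, which justifies the use of Fubini's theorem below.

The second term in the definition of $K$ is harmonic in $z$. Hence $\triangle\Pi=b/\delta^2=\triangle V$, and $V-\Pi$ is an integrable harmonic function. For $j\ge0$, the integrals of the two terms of $K(z,w)$ against $z^j\,dA(z)$ are $-\delta(w)w^j/(j+1)$ and $\delta(w)w^j/(j+1)$. Thus $\Pi$ is orthogonal to the harmonic polynomials, so $h_\Pi=0$ and $h_V=V-\Pi$.
\end{proof}

The decisive property of $\nu$ is that its mass in a Carleson square is controlled by the value of $\nu^\star$ at the top of the square. The last step of the proof is a device of Jones \cite{Jo}.

\begin{lemma}\label{le:box}
If $V$ is a solution in $\D$, then $|\nabla k|\lesssim1/\delta$, and $\nu(S(a))\lesssim\nu^\star(a)$ for all $a\in\D$.
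\end{lemma}

\begin{proof}
The first assertion follows from the standard estimate
\begin{equation}\label{FR}
\int_\D\frac{dA(w)}{|1-\overline wz|^3}\lesssim\frac1{\delta(z)}.
\end{equation}
Let $k_a$ be defined as $k$, with the integration restricted to $S(a)$. Then $k_a(a)\lesssim1$. For $z\in S(a)$ we have $|z-a|\lesssim\delta(a)$, and the convexity of $x^{-2}$ gives
$$
\frac1{|1-\overline wz|^2}\ge\frac1{|1-\overline wa|^2}-\frac{2|z-a|}{|1-\overline wa|^3},\quad w\in\D.
$$
Integrating against $b\,dA$ over $\D\setminus S(a)$ and using \eqref{FR}, we obtain
$$
k(z)\ge k(a)+k_a(z)-C,\quad z\in S(a).
$$
For $\zeta\in\T$, let $m_\zeta$ be the restriction of $b\,d\tau$ to $\{z\in S(a):\zeta\in I_z\}$. This measure vanishes unless $\zeta\in2I_a$. Since $|I_z|\asymp\delta(z)$, Lemma~\ref{le:normal} and Fubini's theorem yield
$$
\nu(S(a))\lesssim e^{-k(a)}\int_{S(a)}\frac b\delta\,e^{-k_a}\,dA
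\asymp e^{-k(a)}\int_{2I_a}\left(\int_\D e^{-k_a}\,dm_\zeta\right)|d\zeta|.
$$
If $\zeta\in I_z\cap I_w$ and $|w|\le|z|$, then $|1-\overline wz|\le|w-\zeta|+|z-\zeta|\lesssim\delta(w)$. Hence $k_a(z)\ge c\,\Phi(|z|)$ for $m_\zeta$-almost all $z$, where $c>0$ is absolute and $\Phi(r)=m_\zeta(D_r)$. As $\Phi$ is continuous, the inner integral is at most $\int_0^1e^{-c\Phi}\,d\Phi\le1/c$. This proves the lemma.
\end{proof}

\section{Description of $q$-Carleson Measures}\label{S2}

We now describe the $q$-Carleson measures for $A^p_\om$, that is, the positive Borel measures $\mu$ on $\D$ for which $I_d:A^p_\om\to L^q(\mu)$ is bounded. For regular and rapidly increasing radial weights and $p\le q$ this was done in \cite{PR}, and for radial doubling weights and all exponents in \cite{PR2}. Non-radial weights have been treated under Bekoll\'e-Bonami type or doubling hypotheses, see \cite{Co,PR3} and the discussion in \cite{KR}, where further results in the non-radial case are called for. Recent work on non-radial weights includes \cite{FGHZ,GS}. We know of no earlier description that applies to all invariant weights.

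The space $P^p_\om$ can be treated at no extra cost. Throughout this section
$$
(X,V)\quad\text{stands for either}\quad(A^p_\om,v)\quad\text{or}\quad(P^p_\om,v_*).
$$
We write $h=h_V$ and $G=e^{H_V/p}$, and we use the notation \eqref{data}. Note that $G$ has no zeros and that $\|FG\|_{A^p_\om}=\|F\|_{A^p_\nu}$. Let $\Gamma(z)=\{a\in\D:z\in S(a)\}$, a non-tangential region with vertex at $z$.

\begin{theorem}\label{th:cm}
Let $\om\in\LL$ and $0<p,q<\infty$. Let $\mu$ be a positive Borel measure on $\D$, and put $d\widetilde\mu=e^{qh/p}\,d\mu$.
\begin{itemize}
\item[\rm(i)] If $p\le q$, then $\mu$ is a $q$-Carleson measure for $X$ if and only if
$$
B=\sup_{I\subset\T}\frac{\widetilde\mu(S(I))}{\nu(S(I))^{q/p}}<\infty.
$$
Moreover, $\|I_d\|^q\asymp B$.
\item[\rm(ii)] If $q<p$, then $\mu$ is a $q$-Carleson measure for $X$ if and only if
$$
\Psi(z)=\int_{\Gamma(z)}\frac{d\widetilde\mu(a)}{\nu(S(a))}
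$$
belongs to $L^{p/(p-q)}_\nu$. Moreover, $\|I_d\|^q\asymp\|\Psi\|_{L^{p/(p-q)}_\nu}$.
\end{itemize}
\end{theorem}

The proof also yields the following result. For $p=2$, Part (i) is a two-sided estimate of the reproducing kernel on the diagonal.

\begin{theorem}\label{th:ker}
Let $\om\in\LL$ and $0<p<\infty$.
\begin{itemize}
\item[\rm(i)] $\sup\{|f(a)|^p:f\in X,\ \|f\|_{A^p_\om}\le1\}\asymp e^{V(a)}/\delta(a)$ for all $a\in\D$.
\item[\rm(ii)] The polynomial multiples of $G$ form a dense subspace of $X$.
\end{itemize}
\end{theorem}

\subsection{Weighted maximal function}

We first check that $G$ is available as a test function.

\begin{lemma}\label{le:G}
$G\cdot H^\infty\subset X$.
\end{lemma}

\begin{proof}
It suffices to show that $G\in X$. By Lemma~\ref{le:box} with $a=0$, every solution $s$ in $\D$ satisfies $\int e^{h_s}\om\,dA\lesssim1$. This settles the case $X=A^p_\om$.

Let $X=P^p_\om$, and write $H_n=H_{v_n}$. Since $v_n\to v_*$ in $L^1(\D)$ by monotone convergence, $H_n\to H_{v_*}$ pointwise. Lemma~\ref{le:normal} gives $\operatorname{Re}H_n\le v_n+2A\beta\le n+2A\beta$. Choose an integer $m$ with $mp>1$. The functions $e^{H_n/(mp)}\in H^\infty$ are bounded in $L^{mp}_\om$ and converge pointwise, hence weakly. Their limit therefore lies in $P^{mp}_\om$, and its $m$th power $G$ lies in $P^p_\om$ by H\"older's inequality.
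\end{proof}

As in \cite{PR}, we use H\"ormander's maximal function \cite{Ho}, but now with respect to~$\nu$:
$$
M_\nu g(z)=\sup_{I:\,z\in S(I)}\frac1{\nu(S(I))}\int_{S(I)}|g|\,d\nu.
$$
For $a\in\D$ and $j\ge0$, write $S_j=S(2^jI_a)=S(a_j)$, where $a_j\in[0,a]$. The gradient estimate in Lemma~\ref{le:box} provides $\gamma=\gamma(A,\beta)>0$ such that
\begin{equation}\label{growth}
\nu(S_j)\lesssim\nu^\star(a_j)\lesssim2^{j\gamma}\nu^\star(a).
\end{equation}
Put
$$
\psi_a(z)=\left(\frac{\delta(a)}{|1-\overline az|}\right)^{\gamma+1},\qquad
F_a(z)=\left(\frac{\delta(a)}{1-\overline az}\right)^{(\gamma+1)/\min\{p,2\}}.
$$
Then $\psi_a\lesssim1$ in $\D$, and $\psi_a\lesssim2^{-j(\gamma+1)}$ outside $S_j$. By summing over the sets $S_0$ and $S_{j+1}\setminus S_j$, we deduce from \eqref{growth} that
\begin{equation}\label{tail}
\int_\D|g|\psi_a\,d\nu\lesssim\nu^\star(a)\inf_{S(a)}M_\nu g,\qquad
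\int_{\D\setminus S_j}\psi_a\,d\nu\lesssim2^{-j}\nu^\star(a).
\end{equation}
Since $|F_a|^p\lesssim\psi_a$, we have in particular
\begin{equation}\label{test}
F_a(a)=1,\qquad|F_a|\asymp1\ \text{ on }S(a),\qquad\|F_a\|^p_{A^p_\nu}\lesssim\nu^\star(a).
\end{equation}

\begin{lemma}\label{le:max}
\begin{itemize}
\item[\rm(i)] If $FG\in X$ and $0<s\le p$, then $|F(a)|^s\lesssim\inf_{S(a)}M_\nu(|F|^s)$ for all $a\in\D$.
\item[\rm(ii)] $\nu(S(a))\asymp\nu^\star(a)$ for all $a\in\D$, and $\nu(S(2I))\lesssim\nu(S(I))$ for all arcs $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f=FG$ and
$$
U=|F|^s\psi_ae^h=|f|^s|G|^{p-s}\psi_a.
$$
The estimate of Lemma~\ref{le:point} holds for $U$ with $V$ in the exponent. This is clear if $X=A^p_\om$. If $X=P^p_\om$, we approximate $f$ and $G$ by polynomials, as Lemma~\ref{le:G} permits. The corresponding functions $U$ are bounded, and they converge both pointwise and in $L^1_\om$, so the estimate with $v_*$ passes to the limit. In view of Lemma~\ref{le:normal}, the estimate reads
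\begin{equation}\label{sub}
|F(a)|^s\,\nu^\star(a)\lesssim\int_\D|F|^s\psi_a\,d\nu.
\end{equation}
This and \eqref{tail} give (i).

For $F=1$, \eqref{sub} and \eqref{tail} give $\nu^\star(a)\le C\nu(S_j)+C2^{-j}\nu^\star(a)$. Fix $j$ so that $C2^{-j}\le\frac12$. Then $\nu(S(a_j))\gtrsim\nu^\star(a)\gtrsim\nu^\star(a_j)$ by \eqref{growth}. Every point of $\D$ equals $a_j$ for some $a$, so (ii) follows from Lemma~\ref{le:box} and \eqref{growth}.
\end{proof}

Let $g\in L^1_\nu$ and $x>0$. The set $\{M_\nu g>x\}$ is open, and Vitali's covering lemma provides disjoint arcs $I_j$ such that
\begin{equation}\label{vitali}
\bigcup_jS(I_j)\subset\{M_\nu g>x\}\subset\bigcup_jS(5I_j),\qquad
x\,\nu(S(I_j))<\int_{S(I_j)}|g|\,d\nu.
\end{equation}
By Lemma~\ref{le:max}(ii), $M_\nu$ is thus of weak type $(1,1)$, and hence bounded on $L^s_\nu$ for $s>1$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:cm}]
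The embedding says that $\|F\|_{L^q(\widetilde\mu)}\le\|I_d\|\,\|F\|_{A^p_\nu}$ whenever $FG\in X$. By Lemma~\ref{le:G}, every $F\in H^\infty$ is admissible.

(i) Testing on $F_a$ and using \eqref{test} and Lemma~\ref{le:max}(ii), we get $B\lesssim\|I_d\|^q$. Conversely, \eqref{vitali} and Lemma~\ref{le:max}(ii) give
$$
\widetilde\mu(\{M_\nu g>x\})\lesssim B\sum_j\nu(S(I_j))^{q/p}\le B\left(\|g\|_{L^1_\nu}/x\right)^{q/p}.
$$
Since also $M_\nu g\le\|g\|_{L^\infty_\nu}$, the Marcinkiewicz theorem shows that $M_\nu$ maps $L^2_\nu$ into $L^{2q/p}(\widetilde\mu)$ with norm $\lesssim B^{p/(2q)}$. Lemma~\ref{le:max}(i) now yields
$$
\int_\D|F|^q\,d\widetilde\mu\lesssim\int_\D\big(M_\nu(|F|^{p/2})\big)^{2q/p}\,d\widetilde\mu\lesssim B\|F\|^q_{A^p_\nu}.
$$

(ii) For $g\ge0$, Fubini's theorem gives
\begin{equation}\label{dual}
\int_\D g\Psi\,d\nu=\int_\D\left(\frac1{\nu(S(a))}\int_{S(a)}g\,d\nu\right)d\widetilde\mu(a).
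\end{equation}
Take $g=M_\nu(|F|^q)$. By Lemma~\ref{le:max}(i), H\"older's inequality and the boundedness of $M_\nu$ on $L^{p/q}_\nu$,
$$
\int_\D|F|^q\,d\widetilde\mu\lesssim\int_\D M_\nu(|F|^q)\Psi\,d\nu\lesssim\|F\|^q_{A^p_\nu}\|\Psi\|_{L^{p/(p-q)}_\nu}.
$$

For the converse we use Khinchine's inequality, as Luecking did in \cite{Lu93}. By \eqref{dual} and duality, it suffices to prove $\int M_\nu g\,d\widetilde\mu\lesssim\|I_d\|^q$ when $\|g\|_{L^{p/q}_\nu}=1$. For $n\in\mathbb Z$, let $I_{n,j}$ be the arcs in \eqref{vitali} for $x=2^n$. Let $a_{n,j}$ be the point corresponding to the arc $5I_{n,j}$, and set
$$
\Sigma=\sum_{n,j}2^{2n/q}|F_{a_{n,j}}|^2.
$$
Then $M_\nu g\lesssim\Sigma^{q/2}$ by \eqref{test}. Apply the embedding to finite sums $\sum\pm2^{n/q}F_{a_{n,j}}$ and average over the signs. The inequalities of Khinchine and H\"older, followed by monotone convergence, give
$$
\int_\D M_\nu g\,d\widetilde\mu\lesssim\int_\D\Sigma^{q/2}\,d\widetilde\mu\lesssim\|I_d\|^q\left(\int_\D\Sigma^{p/2}\,d\nu\right)^{q/p}.
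$$
It remains to bound the last integral. If $p\le2$, then \eqref{test}, Lemma~\ref{le:max}(ii) and \eqref{vitali} show that it is dominated by
$$
\sum_{n,j}2^{np/q}\nu(S(I_{n,j}))\le\sum_n2^{np/q}\nu(\{M_\nu g>2^n\})\lesssim\int_\D(M_\nu g)^{p/q}\,d\nu\lesssim1.
$$
If $p>2$, let $\xi\ge0$ have norm one in $L^{p/(p-2)}_\nu$. Then \eqref{tail} gives in the same way
$$
\int_\D\Sigma\,\xi\,d\nu\lesssim\sum_{n,j}2^{2n/q}\int_{S(I_{n,j})}M_\nu\xi\,d\nu
\lesssim\int_\D(M_\nu g)^{2/q}M_\nu\xi\,d\nu\lesssim1.
$$
Hence $\|\Sigma\|_{L^{p/2}_\nu}\lesssim1$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ker}]
(i) The upper bound follows from Lemma~\ref{le:point}, applied to polynomials first if $X=P^p_\om$. The function $F_aG$ gives the lower bound, because $e^{h(a)}/\nu^\star(a)\asymp e^{V(a)}/\delta(a)$.

(ii) Let $FG\in X$ and $F_r(z)=F(rz)$. Since $z\in S(rz)$, Lemma~\ref{le:max}(i) gives
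$$
\sup_{0<r<1}|F_r|^p\lesssim\big(M_\nu(|F|^{p/2})\big)^2\in L^1_\nu.
$$
Hence $F_rG\to FG$ in $A^p_\om$ by dominated convergence, and each $F_r$ is a uniform limit of polynomials.
\end{proof}

\section{Density of Polynomials in $A^p_\om$}\label{S3}

The question of which weights admit polynomial approximation is classical, see \cite{Me,Hed} and \cite[Section~1.5]{PR}. Our answer for the class $\LL$ is the following.

\begin{theorem}\label{th:dense}
Let $\om\in\LL$ and $0<p<\infty$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] The polynomials are dense in $A^p_\om$;
\item[\rm(ii)] $v=v_*$ in $\D$;
\item[\rm(iii)] $\displaystyle\lim_{r\to1^-}\lim_{n\to\infty}v_{r,n}(0)=\lim_{n\to\infty}\lim_{r\to1^-}v_{r,n}(0)$.
\end{itemize}
In particular, the density of polynomials does not depend on $p$.
\end{theorem}

The second result is a sharp test in terms of the size of $\om$ alone. Write
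$$
L(z)=\log\frac e{1-|z|^2}.
$$
Hedberg's sufficient condition \cite{Hed}, as it is used in \cite{PR}, requires $\om\in L^{1+\varepsilon}$. For an invariant weight this corresponds to a linear function $\phi$ below.

\begin{theorem}\label{th:sharp}
Let $\phi:[0,\infty)\to[0,\infty)$ be non-decreasing and $0<p<\infty$. The polynomials are dense in $A^p_\om$ for every invariant weight $\om$ with
\begin{equation}\label{size}
\int_\D e^{\phi(L)}\om\,dA<\infty
\end{equation}
if and only if
\begin{equation}\label{div}
\int_1^\infty\frac{\phi(x)}{x^2}\,dx=\infty.
\end{equation}
\end{theorem}

\subsection{Proofs of the positive results}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
If $v=v_*$, then $A^p_\om$ and $P^p_\om$ have a common dense subspace by Theorem~\ref{th:ker}(ii). Thus (ii) implies (i).

Put $y=v-v_*\ge0$. Then
\begin{equation}\label{y}
\triangle y=We^v(1-e^{-y}).
\end{equation}
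If (i) holds, then $y\le C$ by Theorem~\ref{th:ker}(i). Hence $\triangle y\ge cWe^vy$ for some $c>0$. Choose an integer $m\ge2$ with $mc\ge2$, and let $\sigma=(y/C)^m$. Then $0\le\sigma\le1$, and the chain rule gives $\triangle\sigma\ge2We^v\sigma$. Therefore
$$
\triangle(v+\sigma)\ge We^v(1+2\sigma)\ge We^{v+\sigma}.
$$
Since $v$ is the largest subsolution, $\sigma=0$. Thus (i) implies (ii).

Finally, \eqref{y} gives $\triangle y\le We^vy$. By the strong maximum principle \cite[Theorem~9.6]{GT}, the non-negative function $y$ vanishes identically if $y(0)=0$. Hence (ii) and (iii) are equivalent.
\end{proof}

Theorem~\ref{th:ker}(ii) reduces the approximation problem to a single function without zeros. This allows us to take small powers, a method that goes back to Shapiro \cite{Sh}; see \cite{Bo} for refinements in the study of cyclic vectors.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{th:sharp}]
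Assume \eqref{size} and \eqref{div}, and write $H=H_v$ and $h=h_v$. By Theorem~\ref{th:ker}(ii), it suffices to prove that $e^{H/p}\in P^p_\om$. Constants may now depend on $\om$.

An invariant weight satisfies $\om\gtrsim\delta^C$. Hence Lemmas~\ref{le:sol}(i) and~\ref{le:normal} give $h\le v+2A\beta\le C_0L$ for some $C_0>0$. Also $|\nabla h|\lesssim\delta^{-3}$ by \eqref{H}. For $j\ge1$, define $r_j\in(0,1)$ by $L(r_j)=2^j$. Then $1-r_j\le e^{1-2^j}$, and so
\begin{equation}\label{two}
h(r_jz)\le
\begin{cases}
h(z)+C,&2^j\ge4L(z),\\
C_02^j,&2^j<4L(z).
\end{cases}
\end{equation}
Let $d_j=\phi(2^{j-2})-\phi(2^{j-3})\ge0$. By \eqref{div},
$$
\phi(1/4)+2\sum_{j\ge1}2^{-j}d_j=\sum_{j\ge1}2^{-j}\phi(2^{j-2})=\infty.
$$
Fix $0<\kappa<1$. For each $n$ we can therefore choose numbers $\theta_j$, $j\ge n$, only finitely many of them non-zero, such that
$$
0\le\theta_j\le\frac{1-\kappa}{C_0}\,2^{-j}d_j,\qquad\sum_{j\ge n}\theta_j=\kappa.
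$$
The bounded analytic functions $g_n(z)=\exp\big(\frac1p\sum_j\theta_jH(r_jz)\big)$ converge pointwise to $e^{\kappa H/p}$. By \eqref{two},
$$
p\log|g_n|\le\kappa h^++C+(1-\kappa)\sum_{j:\,2^{j-2}<L}d_j\le\kappa h^++(1-\kappa)\phi(L)+C.
$$
Thus $|g_n|^p\lesssim1+e^h+e^{\phi(L)}\in L^1_\om$, and $e^{\kappa H/p}\in P^p_\om$ by dominated convergence. Now let $\kappa\to1^-$, using the majorant $1+e^h$.
\end{proof}

\subsection{Counterexample}

The construction uses a singular measure of the kind considered in \cite{Sh}. For weights of the form $|f|^p$, a failure of approximation in spite of polynomial bounds from above and below was found by Borichev and Hedenmalm~\cite{BH}.

\begin{proof}[Proof of the necessity in Theorem~\ref{th:sharp}]
Suppose that the integral in \eqref{div} converges. Then $\phi(x)\lesssim x$ for $x\ge1$.

Let $E\subset\T$ be the symmetric Cantor set whose $n$th generation consists of $2^n$ arcs of length $2^{-n}/(n+2)$. Let $m_E$ be the probability measure on $E$ that gives mass $2^{-n}$ to each of these arcs. Then $|E|=0$ and
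\begin{equation}\label{cantor}
m_E(I)\lesssim|I|\log\frac e{|I|},\qquad
|\{\zeta\in\T:\dist(\zeta,E)<x\}|\lesssim\frac1{\log(e/x)},\quad0<x<1.
\end{equation}
The Poisson integral $Y$ of $m_E$ therefore satisfies
\begin{equation}\label{Y}
Y(z)\lesssim L(z),\qquad Y(z)\le\frac{\delta(z)}{\dist(z,E)^2}.
\end{equation}

Define $\eta(\theta)=c\big((\theta-\theta_1)(\theta_2-\theta)/(\theta_2-\theta_1)\big)^3$ on each interval $(\theta_1,\theta_2)$ that corresponds to a complementary arc of $E$, and $\eta=0$ elsewhere. Here $c>0$ is so small that $\eta\le\frac12$. Then $\eta\in C^2$ and $\eta(\theta)\asymp\dist(e^{i\theta},E)^3$. Consider the $C^2$ Jordan domain
$$
\Omega=\{re^{i\theta}:0\le r<1-\eta(\theta)\}.
$$
Let $\lambda$ be arc length on $\partial\Omega$. It is carried by $\D$, since $\partial\Omega\cap\T=E$. By \eqref{cantor}, $\lambda(\{L\ge x\})\lesssim1/x$, and hence
\begin{equation}\label{logint}
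\int\phi(2L)\,d\lambda\lesssim\sum_{j\ge0}2^{-j}\phi(2^{j+2})<\infty.
\end{equation}

We claim that for $w\in\partial\Omega\cap\D$, $z\in\D$ and $t=t(z,w)$,
\begin{equation}\label{claim}
Y(z)\le C\log\frac et,\qquad\phi(L(z))\le\phi(2L(w))+C\log\frac et.
\end{equation}
Let $d=\dist(w,E)$. Then $\delta(w)\asymp d^3$, and $Y(w)\lesssim d$ by \eqref{Y}. If $t\ge d$, Harnack's inequality gives $Y(z)\le4Y(w)/t\lesssim1$. If $t<d$, then $\delta(z)\ge t\delta(w)/4\gtrsim t^4$ by \eqref{t}, and $Y(z)\lesssim L(z)\lesssim\log(e/t)$. The second inequality in \eqref{claim} is trivial if $L(z)\le2L(w)$. Otherwise $L(z)\le2(L(z)-L(w))\le2\log(4/t)$, and we use $\phi(x)\lesssim x$.

Now define
$$
\om(z)=\frac1{\delta(z)^2}\int t(z,w)^Ne^{-\phi(2L(w))}\,d\lambda(w).
$$
This function satisfies \eqref{inv}, because $\delta$ does and $t(\cdot,w)$ does so uniformly in $w$. Since $\int t(\cdot,w)^M\,d\tau=1/(M-1)$ for $M>1$, it follows from \eqref{claim} that
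$$
\int_\D\big(e^{\phi(L)}+e^Y\big)\om\,dA<\infty
$$
when $N$ is large. Thus $\om$ is an invariant weight satisfying \eqref{size}, and an analytic function $f$ with $|f|^p=e^Y$ belongs to $A^p_\om$.

Suppose that polynomials $g_n$ converge to $f$ in $A^p_\om$. For analytic $g$, subharmonicity gives $|g(w)|^p\le(N-1)\int|g|^p\,t(\cdot,w)^N\,d\tau$. Hence $g_n\to f$ in $L^p(e^{-\phi(2L)}\,d\lambda)$. After passing to a subsequence, $|g_n|^pe^{-\phi(2L)}\le\Phi$ for some $\Phi\in L^1(\lambda)$. Then $\log^+|g_n|^p\le\Phi+\phi(2L)$, which is $\lambda$-integrable by \eqref{logint}. By Kellogg's theorem, the harmonic measure $\lambda_a$ of $\Omega$ at any point $a\in\Omega$ has a bounded density with respect to $\lambda$. Dominated convergence therefore gives
$$
Y(a)=\lim_{n\to\infty}\log|g_n(a)|^p\le\lim_{n\to\infty}\int\log^+|g_n|^p\,d\lambda_a=\int Y\,d\lambda_a\le\sup_{\partial\Omega\cap\D}Y<\infty.
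$$
So $Y$ is bounded in $\Omega$. But $\Omega$ contains every radius that ends on $E$, and $Y$ has radial limit $\infty$ at $m_E$-almost every point because $m_E$ is singular. This contradiction shows that $f\notin P^p_\om$.
\end{proof}

The same weight shows that the factor $e^h$ is needed in Theorem~\ref{th:cm}. The image $\mu_r$ of $\om\,dA$ under $z\mapsto rz$ satisfies $\mu_r(S)\le\om(S)$ for all Carleson squares $S$, and so does every countable convex combination of these measures. If this condition implied $A^2_\om\subset L^2(\mu)$, the dilations would be uniformly bounded on $A^2_\om$. They would then converge weakly to the identity, and the polynomials would be dense.

\section{Factorization and Divisors}\label{S4}

This section contains two applications. The first concerns the extension of Horowitz's theorem \cite{Hor} given in \cite[Theorem~3.1]{PR}. By the remark following its proof, that result can be stated as follows.

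\begin{lettertheorem}\label{th:A}
Let $\om$ be invariant and $0<p,p_1,p_2<\infty$, with $p^{-1}=p_1^{-1}+p_2^{-1}$. Assume that the functions with finitely many zeros are dense in $A^p_\om$. Then each $f\in A^p_\om$ is a product $f_1f_2$ of analytic functions with
$$
\|f_1\|_{A^{p_1}_\om}\|f_2\|_{A^{p_2}_\om}\le C(p_1,p_2,\om)\|f\|_{A^p_\om}.
$$
\end{lettertheorem}

The hypothesis is secured in \cite{PR}, and for the non-radial weights of \cite{KR}, by assuming that the polynomials are dense. Theorem~\ref{th:sharp} shows that this can fail for an invariant weight. However, the polynomial multiples of the zero-free function $G$ are always dense by Theorem~\ref{th:ker}(ii). Together with H\"older's inequality, this proves the following.

\begin{theorem}
The conclusion of Theorem~\ref{th:A} holds for every invariant weight. In particular, $A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om$.
\end{theorem}

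The second application concerns radial weights, although its proof passes through non-radial ones. Contractive zero divisors in the unweighted Bergman spaces were found by Hedenmalm \cite{He} and by Duren, Khavinson, Shapiro and Sundberg \cite{DKSS}. The corresponding inner-outer factorization is due to Aleman, Richter and Sundberg \cite{ARS}. Hedenmalm and Zhu \cite{HZ} showed that the extremal functions need not be contractive divisors in $A^2_\alpha$ for $\alpha>1$. We show that the theory survives, up to a constant, for every radial weight that is \emph{doubling} in the sense that $\widehat\om(r)=\int_r^1\om(s)\,ds$ satisfies $0<\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$. All regular and all rapidly increasing weights are doubling by \cite[Lemma~1.1]{PR}.

Let $[f]$ denote the closure of the polynomial multiples of $f$ in $A^p_\om$. The function $f$ is \emph{cyclic} if $[f]=A^p_\om$.

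\begin{theorem}\label{th:div}
Let $\om$ be a radial doubling weight, $0<p<\infty$ and $f\in A^p_\om\setminus\{0\}$. Let $\mathcal M$ be either the space of all $g\in A^p_\om$ for which $g/f$ is analytic, or the space $[f]$. Then there is $\Theta\in\mathcal M$, of norm one and with the same zeros as $f$, such that
\begin{equation}\label{divisor}
\|g/\Theta\|_{A^p_\om}\le C(p,\om)\|g\|_{A^p_\om},\quad g\in\mathcal M.
\end{equation}
If $\mathcal M=[f]$, then $[\Theta]=[f]$ and $f/\Theta$ is cyclic.
\end{theorem}

\begin{proof}
We first reduce to an invariant weight. The radial function
$$
\om_1(1-x)=\frac1x\int_0^1\min\left\{\frac xy,\frac yx\right\}^N\om(1-y)\,dy,\quad0<x\le1,
$$
satisfies \eqref{inv}. For large $N$, the doubling condition gives
$$
\widehat{\om_1}(1-x)\asymp\int_0^1\min\{1,(x/y)^N\}\,\om(1-y)\,dy\asymp\widehat\om(1-x).
$$
Since integral means increase, $\om$ and $\om_1$ induce equivalent norms. So we may assume that $\om$ is invariant.

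Let $b$ and $k$ be the functions in \eqref{data} for $\om$ and its largest solution $v$. As $v$ is radial, $h_v$ is constant. Hence $\om(S(a))\lesssim\delta(a)e^{-k(a)}$ by Lemma~\ref{le:box}.

The weight $|f|^p\om$ belongs to $\LL$ with the same constants as $\om$. We have $\mathcal M=f\cdot X$, where $(X,V)$ is one of the two pairs of Section~\ref{S2} for this weight. Let $b_f$, $k_f$ and $\nu_f$ be the corresponding functions in \eqref{data}, and put $\Theta=fe^{H_V/p}$. Then $\Theta\in\mathcal M$ by Lemma~\ref{le:G}, and Lemma~\ref{le:max}(ii) gives
$$
\|\Theta\|^p_{A^p_\om}=\nu_f(\D)\asymp e^{-k_f(0)}\asymp1.
$$
Now $V+p\log|f|$ is a subsolution for $\om$, so it is at most $v$. Therefore $b_f\le b$ and $k_f\le k$, and consequently
$$
\om(S(a))\lesssim\delta(a)e^{-k_f(a)}\asymp\nu_f(S(a)),\quad a\in\D.
$$
By Theorem~\ref{th:cm}(i), $e^{-h_V}\om\,dA$ is a $p$-Carleson measure for $X$, with a bound independent of $f$. Applied to $g/f$, this is \eqref{divisor} once $\Theta$ has been normalized.

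Let $\mathcal M=[f]$. Then $[\Theta]=[f]$ by Theorem~\ref{th:ker}(ii). Choose polynomials $g_n$ with $g_nf\to\Theta$. By \eqref{divisor}, $g_nf/\Theta\to1$ in $A^p_\om$. The polynomials are dense in $A^p_\om$ because $\om$ is radial, so $f/\Theta$ is cyclic.
\end{proof}

\section{Further Discussion}\label{S5}

\subsection{Weights outside $\LL$}

Condition \eqref{L} is in essence the one-sided bound $\triangle\log\om\gtrsim-\delta^{-2}$. It makes $b$ bounded, and Lemmas~\ref{le:normal} and~\ref{le:box} depend on this. Weights of exponential decay are therefore not covered. In particular, Theorem~\ref{th:dense} answers the approximation question of \cite[Section~1.5]{PR} for the class in which it is needed there, but not for completely arbitrary weights.

\subsection{Integral operators}

Let $T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$. If $\eta$ is a radial weight and $\eta^\star$ is its associated weight in the sense of \cite{PR}, then $\|T_gf\|^2_{A^2_\eta}=4\int_\D|f|^2|g'|^2\eta^\star\,dA$ by \cite[Theorem~4.2]{PR}. Hence Theorem~\ref{th:cm} describes the bounded operators $T_g:A^p_\om\to A^2_\eta$ for all $\om\in\LL$. It does not settle the case in which the target is $A^p_\om$ itself, because integration does not commute with multiplication by $G$. We leave that case open.

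\end{document}
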